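# Short proofs of the Kreck–Su theorems on Torelli groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreck and Su proved three theorems which show that the Torelli groups of the quintic threefold and of the generalized Kummer fourfold are infinite, while that of $K3^{[2]}$ is finite. We give simpler proofs of all three, under weaker hypotheses. The main new step is a cut-and-paste construction of diffeomorphisms, which reduces the infiniteness theorem in dimension 8 to a dimension count. No minimal models or surgery obstruction groups are used.

## 1. Results

Manifolds are smooth, compact and oriented, and $X$ is always closed and simply connected. The *Torelli group* $\mathcal T(X)$ is the subgroup of $\pi_0\mathrm{Diff}^+(X)$ acting trivially on $H^*(X;\mathbb Z)$. Unless stated otherwise, homology is integral and cohomology is rational. We write $H^i=H^i(X;\mathbb Q)$ and $b_i=\dim H^i$.

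**Theorem A.** *Let $\dim X=6$, and suppose that $p_1(X)\in H^4$ is the image of some $q\in S^2H^2$ under the cup product. Then the Kreck–Su invariant $J_q:\mathcal T(X)\to H^3$, recalled in §2, is a homomorphism whose image is a lattice of full rank.*

**Theorem B.** *Let $\dim X=8$, $b_2\ge2$ and $b_3\ge1$. Suppose that $b_4>b_2(b_2+1)/2$, or that the cup product $S^2H^2\to H^4$ is injective. Then $\mathcal T(X)$ is infinite.*

**Theorem C.** *Let $\dim X=8$ and $b_3=0$. If $S^2H^2\to H^4$ is injective, then $\mathcal T(X)$ is finite.*

### Previous results

These statements contain the three theorems of Kreck and Su [KS], whose first two disproved finiteness claims of Verbitsky (see [V]).

* [KS, Theorem 1.2] is Theorem A when $H_2(X)\cong\mathbb Z$ and the generator of $H^2(X;\mathbb Z)$ has nonzero square. In that case $S^2H^2\to H^4$ is an isomorphism, so $q$ exists and is unique, and the invariant involves no choices.
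* [KS, Theorem 1.6] is Theorem B for $b_4>b_2(b_2+1)/2$, with the extra assumption $p_1(X)=0$ when $(b_2,b_3)=(2,1)$.
* [KS, Theorem 1.8] is Theorem C with the extra assumptions that $S^2H^2\to H^4$ is onto and $p_1(X)\ne0$.

The other known approach is Sullivan's description of mapping class groups by minimal models and surgery theory [Su, §13]. Hain [H] used it to find further Kähler threefolds with infinite Torelli group, and to interpret $J_q$ as a distortion of $p_1$. We use no result of [KS], [Su] or [H].

### What is new

For Theorem B, Kreck and Su analyse a minimal model, construct fibre homotopy equivalences of the normal 4-type, compute their effect on a bordism group, and apply modified surgery. We replace all of this by one operation: glue $[0,1]\times X$ to a product $N^6\times S^3$ along a common handlebody, and delete the interior of the handlebody. The result is an h-cobordism, so it gives a diffeomorphism. The cup products of its mapping torus can be read off from $N\times S^3$.

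The model for this operation is Matveev's Borromean surgery on 3-manifolds [Ma]; see also [Wat] for higher-dimensional Borromean surgery. Detecting mapping classes by cup products in the mapping torus goes back to Johnson [J].

For Theorem A we use the same twists as [KS], but compute the invariant on a single cell. This removes the Wall–Jupp splitting theorem and the calculation in a symplectic basis.

For Theorem C we keep the idea of [KS] of comparing mapping tori up to bordism. One parity observation replaces their minimal model and spectral sequence calculations, and the removal of one handlebody replaces modified surgery.

### Standard tools

Besides the h-cobordism theorem and Smale's minimal handle decompositions [Sm], Theorems A and B use the following facts.

**(T1) Whitehead's sequence** [Wh]. For simply connected $Y$ there is a natural exact sequence
$$\pi_4Y\to H_4(Y)\xrightarrow{\,b\,}\Gamma(\pi_2Y)\to\pi_3Y\to H_3(Y)\to0 .$$
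Rationally, $b$ is dual to the cup product $S^2H^2(Y)\to H^4(Y)$. The group $\Gamma(\mathbb Z^r)=\pi_3(\bigvee^rS^2)$ is identified with the symmetric integer $r\times r$ matrices by taking the cup product in the mapping cone.

**(T2) Embeddings.** Every map from $S^3$ to a simply connected 6-manifold is homotopic to an embedding (Whitney).

Call a map of manifolds $G:V\to Y$ *tangential* if $G^*TY$ and $TV$ are stably isomorphic. Suppose $\dim V=\dim Y=9$ and $V$ is built from handles of index $\le4$. Then every tangential map is homotopic to an embedding in the interior of $Y$ [Wa1, §5]. Indeed, it is homotopic to an immersion by Smale–Hirsch, and the 4-dimensional spine of $V$ embeds by general position.

**(T3) Existence of 6-manifolds** (a special case of [Wa2, Theorem 5]). Let $\mu_{ijk},\lambda_i\in24\mathbb Z$ for $1\le i,j,k\le r$, with $\mu$ symmetric. There is a closed simply connected spin 6-manifold $N$, with torsion-free homology and $H_3(N)=0$, and a basis $z_1,\dots,z_r$ of $H^2(N;\mathbb Z)$, such that
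$$\langle z_iz_jz_k,[N]\rangle=\mu_{ijk},\qquad \langle p_1(N)z_i,[N]\rangle=\lambda_i .$$

**Mapping tori.** For $f\in\mathcal T(X)$, the Wang sequence of the mapping torus $X_f$ is
$$0\to H^{i-1}\xrightarrow{\ \delta\ }H^i(X_f)\to H^i\to0,$$
and likewise over $\mathbb Z$. A *lift* $\bar\alpha$ of $\alpha\in H^i$ is a preimage in $H^i(X_f)$. Lifts are unique in degree 2. We have $\delta\alpha=\theta\cup\bar\alpha$, where $\theta$ is pulled back from the generator of $H^1(S^1;\mathbb Z)$. Hence
$$\langle\delta\alpha\cup\beta,[X_f]\rangle=\langle\alpha\cup\beta|_X,[X]\rangle. \tag{1}$$

## 2. Proof of Theorem A

Let $\bar q\in H^4(X_f)$ be the polynomial $q$ evaluated on the lifts of degree 2. The invariant is defined, in any dimension, by
$$\delta J_q(f)=p_1(X_f)-\bar q .$$

*Additivity.* Let $E\to S^1\vee S^1$ be the $X$-bundle with monodromies $f,g\in\mathcal T(X)$, and let $T_vE$ be its vertical tangent bundle. As before, $q$ defines a class $\bar q$ on $E$. The class $p_1(T_vE)-\bar q$ vanishes on the fibre, so it lies in
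$$H^1(S^1\vee S^1;H^3)=\mathrm{Hom}(\pi_1(S^1\vee S^1),H^3).$$
By naturality, its value on a loop is $J_q$ of the monodromy along that loop. Thus $J_q(fg)=J_q(f)+J_q(g)$.

*Upper bound.* Let $\Lambda$ be the image of $H^3(X;\mathbb Z)$ in $H^3$. Choose $d>0$ so that $dq$ is an integral polynomial in integral classes, with value $d\,p_1(X)$ in $H^4(X;\mathbb Z)$. The integral Wang sequence gives $\operatorname{im}J_q\subset\frac1d\Lambda$.

*Lower bound.* By (T1) and (T2), every element of $\Lambda$ is the Poincaré dual $\sigma$ of an embedded 3-sphere. Since $\pi_2SO(3)=0$, this sphere has a neighbourhood $S^3\times D^3$. Let $SO(3)$ act on $S^3$ fixing a pole $*$. Let $\varphi:D^3\to SO(3)$ be smooth, equal to $1$ near the boundary, and represent a generator of $\pi_3SO(3)$. The bundle $\xi$ over $S^4$ with clutching function $\varphi$ has $\langle p_1(\xi),[S^4]\rangle=\pm4$. Define
$$f(x,u)=(\varphi(u)x,u)\ \text{ on } S^3\times D^3,\qquad f=\mathrm{id}\ \text{ elsewhere}.$$

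This diffeomorphism fixes the complement $A$ of the open 6-cell $(S^3\setminus *)\times\operatorname{int}D^3$. So $f\in\mathcal T(X)$, and $S^1\times A\subset X_f$.

The automorphism $df$ of $TX|_A$ equals $\varphi\oplus1$ on the disc $*\times D^3$ and is the identity elsewhere. Thus, over $S^1\times A$, the vertical tangent bundle of $X_f$ is obtained from the pullback of $TX$ by reclutching with $\varphi$ over one 4-cell, $[0,1]\times *\times D^3$. Stably, this adds the pullback of $\xi$ under the map $S^1\times A\to S^4$ that collapses the complement of the cell. That map pulls the generator of $H^4(S^4)$ back to $\pm\theta\times\sigma$. On $S^1\times A$ we therefore have
$$p_1(X_f)=1\times p_1(X)\pm4\,\theta\times\sigma,\qquad \bar q=1\times p_1(X),$$
the second equality because $H^1(A)=0$. Since $H^3\to H^3(A)$ is injective, $J_q(f)=\pm4\sigma$.

Hence $4\Lambda\subset\operatorname{im}J_q\subset\frac1d\Lambda$. ∎

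## 3. Proof of Theorem B

In this section $\dim X=8$ and $I=[0,1]$.

### 3.1. Constructing diffeomorphisms

**Lemma 1.** *Let $M$ be a closed simply connected 9-manifold. Let $V\subset M$ be a connected codimension-zero submanifold, built from handles of index $\le4$, such that $H_i(V)\to H_i(M)$ is an isomorphism for $i\le4$. Let $G:V\to X$ be tangential. For $\alpha\in H^i$ with $i\le4$, let $\alpha_M\in H^i(M)$ be the class extending $G^*\alpha$.*

*Then there are $f\in\mathcal T(X)$, a sign $\varepsilon$, and a linear choice of lifts in degrees $\le4$, such that*
$$\langle\bar\alpha_1\cdots\bar\alpha_k,[X_f]\rangle=\varepsilon\,\langle(\alpha_1)_M\cdots(\alpha_k)_M,[M]\rangle$$
*whenever the $\alpha_j$ have degrees $\le4$ adding up to 9.*

*Proof.* By (T2), deform $G$ to an embedding of $V$ in the interior of $I\times X$. Put
$$Z=(I\times X)\cup_VM,\qquad W=\big((I\times X)\setminus\operatorname{int}V\big)\cup_{\partial V}\big(M\setminus\operatorname{int}V\big)\subset Z .$$
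Then $W$ is an oriented cobordism from $X$ to $X$. It is simply connected by general position and van Kampen's theorem, since the spine of $V$ has codimension at least 5.

By excision and duality,
$$H_i(Z,I\times X)=H_i(M,V),\qquad H_i(Z,W)=H_i(V,\partial V)\cong H^{9-i}(V;\mathbb Z).$$
Both groups vanish for $i\le4$. For $i=5$, the group $H_5(M)$ maps onto both of them: onto the first because $H_4(V)\to H_4(M)$ is injective, and onto the second because $H^4(M;\mathbb Z)\to H^4(V;\mathbb Z)$ is surjective. So both inclusions
$$I\times X\ \subset\ Z\ \supset\ W$$
induce isomorphisms on integral homology, and hence on integral cohomology, in degrees $\le4$. The two ends of $W$ are homotopic in $Z$. Therefore the two inclusions $X\to W$ induce *the same isomorphism* in these degrees.

In particular $H_i(W,X)=0$ for $i\le4$ at both ends, and then for all $i$ by Poincaré–Lefschetz duality. So $W$ is an h-cobordism, hence a product. Identifying its ends gives the mapping torus $X_f$ of an orientation-preserving diffeomorphism $f$. This $f$ acts trivially on integral homology and cohomology in degrees $\le4$, so $f\in\mathcal T(X)$ by Poincaré duality.

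Now $X_f\subset\widehat Z=(S^1\times X)\cup_VM$. As above, $H^i(\widehat Z)\cong H^i(S^1\times X)$ for $i\le4$. The extension of $1\times\alpha$ to $\widehat Z$ restricts to $\alpha_M$ on $M$ and to a lift $\bar\alpha$ on $X_f$. In $H_9(\widehat Z)$ we have
$$[X_f]=[S^1\times X]+\varepsilon[M],$$
with the sign chosen so that the two copies of $V$ cancel. A product of classes $1\times\alpha_j$ vanishes on $[S^1\times X]$, and the formula follows. ∎

### 3.2. The invariant

Let $R=\ker(S^2H^2\to H^4)$, and choose a complement $U$ to the image, so that
$$H^4=(S^2H^2/R)\oplus U .$$
Put $r=b_2$, $t=\dim U$, and
$$F=S^3H^2\oplus(H^2\otimes U).$$
Given $f\in\mathcal T(X)$, choose linear lifts of $H^3$ and of $U$. Evaluating a polynomial $\phi\in F$ on the lifts gives a class $\bar\phi\in H^6(X_f)$. Define $\tau_f\in(F\otimes H^3)^*$ by
$$\tau_f(\phi\otimes y)=\langle\bar\phi\cup\bar y,[X_f]\rangle .$$

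Two choices of lifts differ by $\delta\circ h$ for some
$$h\in\mathrm{Hom}(H^3,H^2)\oplus\mathrm{Hom}(U,H^3).$$
By (1), and because the image of $\delta$ restricts to zero on $X$, the resulting change in $\tau_f$ is linear in $h$ and independent of $f$. These changes form a subspace $\Delta$. We obtain a well-defined function
$$\tau:\mathcal T(X)\to(F\otimes H^3)^*/\Delta,\qquad \dim\Delta\le b_3(r+t). \tag{2}$$

### 3.3. Realizing values of the invariant

Let $L\subset F^*$ be the space of linear forms that vanish on $H^2\cdot R\subset S^3H^2$. Each $c\in L$ defines a bilinear form $c(x,v)$ on $H^2\times H^4$.

For a closed 6-manifold $N$, let $N_0$ be the complement of an open disc. We identify $H^i(N)$ with $H^i(N_0)$ for $i\le4$. A map $g:N_0\to X$ then assigns to each polynomial $\phi\in F$ a class $g^*\phi\in H^6(N)$.

**Lemma 2.** *Every element of $L$ has a positive multiple $c$ for which there are a closed simply connected 6-manifold $N$, with torsion-free homology and $H_3(N)=0$, and a tangential map $g:N_0\to X$, such that $\langle g^*\phi,[N]\rangle=c(\phi)$ for all $\phi\in F$.*

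*Proof.* Choose $a_1,\dots,a_r\in2\pi_2(X)$ forming a basis of $H_2(X;\mathbb Q)$. They define a map $a:\bigvee^rS^2\to X$. Let $x_1,\dots,x_r\in H^2$ be the dual basis.

For a suitable multiple $c$ of the given form, there are $v_i\in H_4(X)$ with $c(x_i,\cdot)=\langle\,\cdot\,,v_i\rangle$, such that
$$\mu_{ijk}=\langle x_jx_k,v_i\rangle=c(x_ix_jx_k)\quad\text{and}\quad\lambda_i=\langle p_1(X),v_i\rangle$$
lie in $24\mathbb Z$. Let $\gamma_i\in\Gamma(\mathbb Z^r)$ be the matrix $(\mu_{ijk})_{j,k}$. By (T1), $a_*\gamma_i$ and $b(v_i)$ agree rationally. After multiplying $c$ and the $v_i$ by a further common integer, we have
$$a_*\gamma_i=b(v_i)\quad\text{in }\Gamma(\pi_2X). \tag{3}$$

Let $N$ be given by (T3). Then $N_0$ is homotopy equivalent to $\bigvee^rS^2$ with 4-cells $e_i$ attached by the $\gamma_i$. Here the spheres form the basis dual to the $z_i$, and $[e_i]$ is Poincaré dual to $z_i$.

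By (3) and exactness, $a\circ\gamma_i$ is null-homotopic, so $a$ extends to $g:N_0\to X$. Naturality gives $b(g_*[e_i])=b(v_i)$. By exactness again, we can alter $g$ on $e_i$ by an element of $\pi_4X$ so that $g_*[e_i]=v_i$. Then $g^*x_i=z_i$, and for $v\in H^4$,
$$\langle g^*x_i\cup g^*v,[N]\rangle=\langle v,v_i\rangle=c(x_i,v).$$

It remains to see that $g$ is tangential. Both $TN_0$ and $g^*TX$ are stably trivial on the 2-spheres, since $N$ is spin and the $a_i$ are divisible by 2. So both are stably pulled back from $\bigvee^rS^4$, where a stable bundle is determined by $p_1$. For both, $p_1$ takes the value $\lambda_i$ on $[e_i]$. ∎

Take $c$, $N$ and $g$ as in Lemma 2, and any $w\in H_3(X)$. By (T1), $w$ is represented by a map $S^3\to X$. Put $M=N\times S^3$. Form $V\subset M$ by joining $N_0\times D^3$ to a disjoint copy of $D^6\times S^3$ with a 1-handle. Then $V\simeq N_0\vee S^3$, and $V$ has a decomposition into handles of index $\le4$. By the Künneth formula, $H_i(V)\cong H_i(M)$ for $i\le4$.

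The map $G=g\vee w:V\to X$ is tangential, because bundles over $S^3$ are trivial. For $y\in H^3$, the class $y_M$ is $\langle y,w\rangle$ times the generator of $H^3(S^3)$. Classes of degrees 2 and 4 are pulled back from $N$. So Lemma 1 gives $f\in\mathcal T(X)$ with
$$\tau(f)=\pm\,c\otimes w \pmod\Delta. \tag{4}$$

### 3.4. The count

We claim that $\dim L>r+t$. If $R=0$, then $\dim L=rt+\binom{r+2}3$, and the claim follows from $r\ge2$.

Otherwise the hypothesis gives $\dim R=\binom{r+1}2-b_4+t\le t-1$. Since $\dim(H^2\cdot R)\le r\dim R$, we get
$$\dim L\ \ge\ rt+\max\Big\{0,\ \tbinom{r+2}3-r(t-1)\Big\}\ \ge\ \max\{rt,\ r+4\}.$$
If $t\ge3$ then $rt>r+t$, and if $t\le2$ then $r+4>r+t$. This proves the claim.

The tensors $c\otimes w$ in (4) span a space of dimension $b_3\dim L$. By (2) and $b_3\ge1$, this exceeds $\dim\Delta$. So some $c\otimes w$ lies outside $\Delta$. Applying (4) to $w,2w,3w,\dots$ shows that $\tau$ takes infinitely many values. ∎

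**Remark.** The proof of [KS, Lemma 2.2], in the arXiv version, uses the assertion that a space with no homotopy above degree 4 has no indecomposable rational cohomology above degree 4. This fails in general. Take the minimal model with closed generators $x_1,x_2$ of degree 2 and $y$ of degree 3, and generators $z_1,z_2$ of degree 4 with $dz_i=x_iy$. The class of $x_1z_2-x_2z_1$ is indecomposable. The proof above avoids this step.

## 4. Proof of Theorem C

Let $B\to BSO$ be a fibration, with $B$ simply connected and of finite type. A *$B$-structure* on a manifold is a map to $B$, together with an oriented stable isomorphism between the pulled-back bundle and the normal bundle. Let $C_f$ denote $[0,1]\times X$ with its ends identified with $X$ by $\mathrm{id}$ and $f$. We use four more classical facts.

* The bordism group $\Omega_n(B)$ is finitely generated, and $\Omega_n(B)\otimes\mathbb Q\cong H_n(B;\mathbb Q)$ (Thom, Serre).
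* The structure map of a 10-dimensional $B$-manifold can be made 5-connected by interior surgeries below the middle dimension [K, §3].
* If $C_f\cong C_g$ relative to the boundary, then $f$ and $g$ are isotopic [C].
* The group $\Theta_9$ of homotopy 9-spheres is finite [KM].

**Step 1: parity.** By (T1), the hypotheses of Theorem C say that $\pi_3X$ is finite. Take the Moore–Postnikov factorization
$$X\xrightarrow{\ \ell\ }B\to BSO$$
of the stable normal bundle in which $\ell$ is 5-connected and $\pi_iB\to\pi_iBSO$ is injective for $i\ge5$.

All homotopy groups of $B$ are finitely generated, and *those of odd degree are finite*. Induction up the Postnikov tower shows that $B$ has no rational cohomology in odd degrees, and that its rational $k$-invariants vanish, since they have odd degree. There are two consequences. First, $\Omega_9(B)$ is finite. Second, there is a map $\kappa:B\to\prod_jK(\mathbb Z,2n_j)$ whose homotopy fibre has finite homotopy groups.

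**Step 2: a subgroup of finite index.** The group $\mathcal T(X)$ acts on the homotopy classes of $B$-structures on $X$. For $f\in\mathcal T(X)$ we have $\kappa\ell f\simeq\kappa\ell$. By obstruction theory, this leaves finitely many possibilities for the homotopy class of $\ell f$.

For each of these there are finitely many homotopy classes of bundle isomorphisms. Indeed, $H^3=H^7=0$, so all the groups $H^i(X;\pi_iSO)$ are finite, and hence so is $[X,SO]$.

The stabilizer $\mathcal T_0$ of the structure $\ell$ therefore has finite index in $\mathcal T(X)$. For each $f\in\mathcal T_0$, choose a $B$-structure on $X_f$ extending $\ell$ on the fibre.

**Step 3: bordant mapping tori.** We claim that *if $X_f$ and $X_g$ are $B$-bordant, then $C_f\cong C_g\,\#\,\Sigma$ relative to the boundary, for some $\Sigma\in\Theta_9$.* By Cerf's theorem this gives $|\mathcal T_0|\le|\Omega_9(B)|\cdot|\Theta_9|$, which proves Theorem C.

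Cutting along the two fibres and regluing turns $X_f\sqcup-X_g$ into $C_f\cup-C_g$. This preserves the $B$-bordism class: a bordism is obtained by attaching $D^1\times D^1\times X$. So $C_f\cup-C_g=\partial T$ for a $B$-manifold $T$, and we may assume that $T\to B$ is 5-connected.

Regard $X$ as one common end of the two cylinders. Then $X\to T$ is an isomorphism on $\pi_i$ for $i\le4$. So $H_i(T,X)=0$ for $i\le4$, and
$$\pi_5T\to\pi_5(T,X)\cong H_5(T,X)$$
is onto. Both cylinders retract to $X$. The duality $H_i(T,C_f)\cong H^{10-i}(T,C_g;\mathbb Z)$ therefore shows that $H_i(T,X)=0$ for $i\ne5$, and that $H_5(T,X)$ is free with unimodular intersection form.

Represent a basis of $H_5(T,X)$ by immersed spheres in the interior of $T$, with only transverse double points. Connect them by arcs. The union has free fundamental group. Kill a free basis of it by disjoint embedded 2-discs, whose interiors miss the union by general position. Let $Q$ be a smooth regular neighbourhood of the resulting complex, or a disc if the basis is empty.

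Then $Q$ is simply connected, and so is $\partial Q$, because the spine has codimension at least 5. Also $\widetilde H_*(Q)\to H_*(T,X)$ is an isomorphism. The intersection form of $Q$ is thus unimodular, so $\partial Q$ is a homotopy sphere.

Remove from $T$ the interior of $Q$ together with a tube joining it to $C_g$. What remains is a cobordism $T'$, relative to the boundary, from $C_f$ to $C_g\,\#\,\Sigma$, where $\Sigma=\pm\partial Q$. We recover $T$ by gluing a copy of $Q$ to $T'$ along a punctured homotopy sphere, which is contractible. Hence $T\simeq T'\vee Q$. It follows that $T'$ is simply connected and $H_*(T',C_f)=0$. The relative h-cobordism theorem proves the claim. ∎

## 5. Kähler and hyperkähler manifolds

The quintic threefold $X$ has $b_2=1$ and $b_3=204$. By Theorem A, $\mathcal T(X)$ surjects onto $\mathbb Z^{204}$. On $X\times(\mathbb{CP}^1)^k$, the class $J_q(f\times\mathrm{id})$ is the pullback of $J_q(f)$. So, as in [KS], every complex dimension $\ge3$ contains simply connected Kähler manifolds whose Torelli groups have elements of infinite order.

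An irreducible compact hyperkähler fourfold has $b_2\ge3$, and its cup product $S^2H^2\to H^4$ is injective by a theorem of Verbitsky (see [B]). Theorems B and C therefore give the following.

**Corollary.** *The Torelli group of an irreducible compact hyperkähler fourfold is finite if and only if $b_3=0$.*

In particular, it is finite for $K3^{[2]}$, where $b_3=0$, and infinite for the generalized Kummer fourfold, where $b_3=8$ [Sa].

## References

[B] F. Bogomolov, *On the cohomology ring of a simple hyperkähler manifold (on the results of Verbitsky)*, Geom. Funct. Anal. 6 (1996).

[C] J. Cerf, *La stratification naturelle des espaces de fonctions différentiables réelles et le théorème de la pseudo-isotopie*, Publ. Math. IHÉS 39 (1970).

[H] R. Hain, *Mapping class groups of simply connected Kähler manifolds*, arXiv:2304.01410.

[J] D. Johnson, *A survey of the Torelli group*, Contemp. Math. 20 (1983).

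[K] M. Kreck, *Surgery and duality*, Ann. of Math. 149 (1999).

[KM] M. Kervaire and J. Milnor, *Groups of homotopy spheres I*, Ann. of Math. 77 (1963).

[KS] M. Kreck and Y. Su, *Finiteness and infiniteness results for Torelli groups of (hyper-)Kähler manifolds*, arXiv:1907.05693.

[Ma] S. Matveev, *Generalized surgery of three-dimensional manifolds and representations of homology spheres*, Math. Notes 42 (1987).

[Sa] S. Salamon, *On the cohomology of Kähler and hyper-Kähler manifolds*, Topology 35 (1996).

[Sm] S. Smale, *On the structure of manifolds*, Amer. J. Math. 84 (1962).

[Su] D. Sullivan, *Infinitesimal computations in topology*, Publ. Math. IHÉS 47 (1977).

[V] M. Verbitsky, *Mapping class group and a global Torelli theorem for hyperkähler manifolds: an erratum*, arXiv:1908.11772.

[Wa1] C. T. C. Wall, *Classification problems in differential topology IV. Thickenings*, Topology 5 (1966).

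[Wa2] C. T. C. Wall, *Classification problems in differential topology V. On certain 6-manifolds*, Invent. Math. 1 (1966).

[Wat] T. Watanabe, *Addendum to: Some exotic nontrivial elements of the rational homotopy groups of* $\mathrm{Diff}(S^4)$ *(homological interpretation)*, arXiv:2109.01609.

[Wh] J. H. C. Whitehead, *A certain exact sequence*, Ann. of Math. 52 (1950).
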